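\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{crl}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newcommand{\BCD}{\mathit{BCD}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}_{\mathbf{T}_n}}

\title{Exact properties of Efron's biased coin design\\ from a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markaryan and Rosenberger [\textit{Ann. Statist.} \textbf{38} (2010) 1546--1567] found the exact distribution of the treatment imbalance under Efron's biased coin design. They recognized the formula from small cases and verified it by induction. We give a short, self-contained derivation. If the biased coin is tossed only when the two arms are unequal, its tosses form an ordinary random walk, whose minimum counts the returns to balance. One reflection of this walk then yields the formula term by term. The same reflection gives the covariance matrix of the assignments and the distribution of the imbalance from any starting value.
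\end{abstract}

\section{Introduction}

Efron (1971) proposed the \textit{biased coin design} for sequential clinical trials as a compromise between complete randomization, which can leave the arms badly unbalanced, and permuted blocks, in which some assignments can be predicted with certainty.

Write $T_i=1$ or $T_i=-1$ according as patient $i$ receives treatment $A$ or $B$. Put $\mathbf{T}_n=(T_1,\ldots,T_n)'$, $D_0=0$ and $D_n=T_1+\cdots+T_n$. With $q=1-p$, the design $\BCD(p)$ sets $T_n=1$, given the past, with probability $t_{D_{n-1}}$, where
\[
t_k=\begin{cases}
p, & k<0,\\
1/2, & k=0,\\
q, & k>0.
\end{cases}
\]
In practice $p\ge 1/2$, and Efron studied the design through the stationary distribution of the Markov chain $|D_n|$.

Markaryan and Rosenberger (2010) obtained the finite-sample theory. Their main result, on which their formulas for variance, selection bias and covariance all rest, is the distribution of $D_n$. Its proof is an induction on $n$ in four cases, which matches coefficients of polynomials in $q$ by means of two binomial lemmas. Plamadeala and Rosenberger (2012) extended the formula to an arbitrary starting imbalance, referring to the 2010 paper for a balanced start. They describe their proof as combinatorial. It is in an online supplement that we have not seen, so we cannot compare it with ours in detail. Johnson (2021) studied the design conditioned on its final balance.

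In this paper, we derive the distribution of $D_n$ directly from the tosses of the biased coin. The formula need not be known in advance, and no recurrence has to be checked. Since the tosses are independent, we also avoid the steps of a conventional lattice path count: weighting paths by their contacts with the axis, constructing a bijection with ballot paths and applying the ballot theorem.

Both of our tools are classical, and we prove them in full. One is the reflection principle, in the form that gives the joint distribution of the endpoint and the extreme of a walk [Feller (1968), Sections III.1 and III.7]. The other is the removal of the steps that leave the origin. Feller (1968, Section III.7) uses this to turn returns to zero into first passages, and it is a discrete form of L\'evy's identity for reflected Brownian motion [see Simons (1983) for the symmetric walk]. Related counts of visits and contacts appear in Lengyel (2011) and Spivey (2012). Our contribution is to observe that these two tools alone give the formulas of Markaryan and Rosenberger.

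Section~\ref{sec2} states the formulas. Section~\ref{sec3} discusses their computation, Section~\ref{sec4} gives two applications, and Section~\ref{sec5} concludes. The proof of the main theorem is in Appendix~\ref{appA} and depends on nothing else. Appendices~\ref{appB} and~\ref{appC} treat the remaining results.

\section{Exact distribution of $D_n$ and $\bSigma$}\label{sec2}

Throughout, $\binom{x}{y}=0$ unless $y$ is an integer with $0\le y\le x$. Empty sums vanish, and $0^0=1$. Unless stated otherwise, $p$ is any number in $[0,1]$. For integers $a\ge1$ and $l\ge0$, put
\begin{equation}\label{eq:C}
C(a,l)=\binom{a+l-1}{l}-\binom{a+l-1}{l-1}=\frac{a-l}{a+l}\binom{a+l}{l}.
\end{equation}
The two expressions agree because the binomial coefficients in the difference are $a/(a+l)$ and $l/(a+l)$ times $\binom{a+l}{l}$.

The main theorem is Theorem 2.1 of Markaryan and Rosenberger (2010).

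\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0\le k\le n$, with $n-k$ even, and put $a=(n+k)/2$ and $b=(n-k)/2$. Under the $\BCD(p)$, if $k>0$, then
\begin{equation}\label{eq:kpos}
P(D_n=k)=P(D_n=-k)=\frac12\,p^{b}\sum_{l=0}^{b}\frac{a-l}{a+l}\binom{a+l}{l}q^{k+l-1}.
\end{equation}
If $k=0$, then
\begin{equation}\label{eq:kzero}
P(D_n=0)=p^{n/2}\sum_{l=0}^{n/2-1}\frac{n-2l}{n+2l}\binom{n/2+l}{l}q^{l}.
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

The proof explains each summand. The term with index $l$ in \eqref{eq:kpos} is the probability that $D_n=k$ and that the trial has returned to balance exactly $b-l$ times.

Next is their Theorem 2.2. Write $d_{n,k}=P(D_n=k)$, so that $d_{0,0}=1$.

\begin{theorem}\label{thm:joint}
Under the $\BCD(p)$, for $1\le n<m$,
\begin{equation}\label{eq:joint}
P(T_n=1,T_m=1)=\sum_{k=-n+1}^{n-1}
\Bigl\{\bigl(\tfrac12-t_{k+1}\bigr)\hat f_{k+1,0}^{(m-n-1)}+t_{k+1}\Bigr\}\,d_{n-1,k}\,t_k,
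\end{equation}
where $\hat f_{0,0}^{(u)}=1$ and, for $h\ne0$,
\begin{equation}\label{eq:fhat}
\hat f_{h,0}^{(u)}=\sum_{s=|h|}^{u}\frac{|h|}{s}\binom{s}{(s+|h|)/2}p^{(s+|h|)/2}q^{(s-|h|)/2}.
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

Interchanging the treatments leaves the design unchanged. Hence $E(T_i)=0$ and $P(T_i=T_j)=2P(T_i=1,T_j=1)$, which gives the covariance matrix.

\begin{crl}
The matrix $\bSigma=\operatorname{Var}(\mathbf{T}_n)$ has unit diagonal. For $i<j$, its $(i,j)$th entry is $4P(T_i=1,T_j=1)-1$, with the probability given by \eqref{eq:joint}.
\end{crl}

\section{Computational considerations}\label{sec3}

Markaryan and Rosenberger (2010, Section 3) give an algorithm for avoiding overflow and underflow in the terms of \eqref{eq:kpos}. The difference in \eqref{eq:C} allows a standard binomial routine to be used instead.

\begin{prp}
In the setting of Theorem~\ref{thm:main}, let $k>0$ and $p>0$, and let $X$ be binomial with parameters $n$ and $p$. Then
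\begin{equation}\label{eq:binom}
P(D_n=k)=\frac{q^{k-1}}{2p^{k}}\Bigl\{P(X=a)+\frac{p-q}{p}\,P(X>a)\Bigr\}.
\end{equation}
\end{prp}

\begin{proof}
In independent trials with success probability $p$, success number $a$ occurs at trial $a+l$ with probability $\binom{a+l-1}{l}p^aq^l$. Success number $a+1$ occurs there with probability $\binom{a+l-1}{l-1}p^{a+1}q^{l-1}$. Since $a+b=n$, it follows that
\[
\sum_{l=0}^b C(a,l)\,p^aq^l=P(X\ge a)-\frac qp\,P(X>a).
\]
Substitute this into \eqref{eq:kpos} and use $a-b=k$.
\end{proof}

For $p\ge1/2$, both terms in \eqref{eq:binom} are nonnegative, so there is no cancellation. For $p>1/2$ and fixed $k$, the law of large numbers gives $P(X>a)\to1$, and we recover Efron's stationary value $(p-q)q^{k-1}/(2p^{k+1})$.

\section{Applications to clinical trials}\label{sec4}

\subsection{Accidental bias}

Efron measured susceptibility to accidental bias by the largest eigenvalue of $\bSigma$. The lower bound for it in Theorem 4.1 of Markaryan and Rosenberger (2010) needs none of the exact formulas.

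\begin{theorem}\label{thm:eigen}
For every $n\ge2$, the number $2p$ is an eigenvalue of $\bSigma$.
\end{theorem}

\begin{proof}
See Appendix~\ref{appC}.
\end{proof}

We do not address their conjecture that this eigenvalue is the largest when $p\ge1/2$.

\subsection{Randomization tests}

Conditional randomization tests require the distribution of the imbalance from an unbalanced start. The following result is Theorem 2.2 of Plamadeala and Rosenberger (2012) in our notation. It has the same proof as Theorem~\ref{thm:main}, with the level of the minimum shifted. We write $P_h$ for the design started from $D_0=h$.

\begin{prp}\label{prp:cond}
Let $n,h,k\ge1$, with $|h-k|\le n$ and $n+h+k$ even. Put $a=(n+h+k)/2$ and $b=(n+h-k)/2$. Then
\begin{align*}
P_h(D_n=-k)&=\frac12\,p^b\sum_{l=0}^{b-h}C(a,l)\,q^{k+l-1},\\
P_h(D_n=k)&=P_h(D_n=-k)+\Bigl\{\binom nb-\binom n{b-h}\Bigr\}p^bq^{n-b}.
\end{align*}
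\end{prp}

\begin{proof}
See Appendix~\ref{appC}.
\end{proof}

The remaining cases follow from symmetry and from $P_h(D_n=0)=p\,P_h(|D_{n-1}|=1)$.

\section{Conclusions}\label{sec5}

The tosses of Efron's coin form a free random walk. Its endpoint and minimum determine the number of patients assigned, the absolute imbalance and the number of returns to balance. The formula of Markaryan and Rosenberger is the joint distribution of this endpoint and minimum, summed over the number of returns. The argument never uses recurrence of the imbalance process, so it applies unchanged to every $p\in[0,1]$.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{appA}

Let $\xi_1,\xi_2,\ldots$ be independent tosses of the biased coin, equal to $-1$ with probability $p$ and to $+1$ with probability $q$. When the arms are equal, assign the patient by a separate fair coin. Otherwise use the next unused $\xi_i$, choosing the smaller arm if $\xi_i=-1$ and the larger arm if $\xi_i=+1$. This procedure is the $\BCD(p)$. Below, ``toss'' always means a toss of the biased coin. Put
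\[
S_0=0,\qquad S_j=\xi_1+\cdots+\xi_j,\qquad M_j=-\min(S_0,\ldots,S_j).
\]

\begin{lem}\label{lem:clock}
Just before toss $j+1$, the trial has returned to balance $M_j$ times, the number of patients assigned is $1+j+M_j$, and the absolute imbalance is $1+S_j+M_j$.
\end{lem}

\begin{proof}
This holds for $j=0$, since the first patient is assigned by the fair coin. Suppose it holds for $j$. Toss $j+1$ adds one patient and adds $\xi_{j+1}$ to the absolute imbalance. It restores balance exactly when $S_j=-M_j$ and $\xi_{j+1}=-1$, that is, exactly when it raises $M$ by one. In that case, and only then, a fair assignment follows, which adds one more patient and one unit of imbalance.
\end{proof}

\begin{lem}[Reflection]\label{lem:reflect}
Let $r\ge0$ and $j-2b\ge-r$. Among the sequences of $j$ signs with exactly $b$ minus signs, $\binom{j}{b-r}$ have $M_j\ge r$.
\end{lem}

\begin{proof}
Given such a sequence with $M_j\ge r$, change every sign up to its first visit to $-r$. The result has $b-r$ minus signs. Conversely, any sequence with $b-r$ minus signs ends at $j-2b+2r\ge r$, so it has a first visit to $r$. Changing the signs up to that visit inverts the map.
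\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k>0$. If $|D_n|=k$, the next patient is assigned by a toss. So, by Lemma~\ref{lem:clock}, $|D_n|=k$ if and only if
\[
1+j+M_j=n\quad\text{and}\quad 1+S_j+M_j=k
\]
for some $j$, which is unique because $j+M_j$ is strictly increasing. The difference of these equations says that exactly $b$ of the first $j$ tosses are $-1$. Hence $M_j=b-l$ for some $0\le l\le b$, and the first equation reads $j=a+l-1$. Thus $\{|D_n|=k\}$ is the disjoint union, over $l=0,\ldots,b$, of the events
\[
E_l=\{\text{exactly $b$ of the first $a+l-1$ tosses are $-1$, and } M_{a+l-1}=b-l\}.
\]
Each sequence of $a+l-1$ signs in $E_l$ has probability $p^bq^{k+l-1}$ and ends at $k-1-(b-l)\ge-(b-l)$. By Lemma~\ref{lem:reflect} with $r=b-l$ and $r=b-l+1$, the number of these sequences is $\binom{a+l-1}{l}-\binom{a+l-1}{l-1}=C(a,l)$. Therefore
\begin{equation}\label{eq:El}
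P(E_l)=C(a,l)\,p^bq^{k+l-1}.
\end{equation}
Summing over $l$ and halving, by symmetry, gives \eqref{eq:kpos}. Formula \eqref{eq:kzero} follows from $P(D_n=0)=p\,P(|D_{n-1}|=1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:joint}}\label{appB}

We follow Markaryan and Rosenberger in conditioning on the first return to balance. The distribution of that return, which they quote from the gambler's ruin problem, comes from Lemma~\ref{lem:reflect}.

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Start the design from $D_0=h$, and let $\tau=\inf\{s\ge0:D_s=0\}$. If $h\ne0$, then $\tau$ is the first time that $S$ reaches $-|h|$, so its finite values have the form $s=|h|+2l$ with $l\ge0$. The event $\tau=s$ says that the first $s-1$ tosses contain $|h|+l-1$ minus signs, that $M_{s-1}=|h|-1$, and that $\xi_s=-1$. Lemma~\ref{lem:reflect} with $r=|h|-1$ and $r=|h|$ gives
\[
P_h(\tau=s)=\Bigl\{\binom{s-1}{l}-\binom{s-1}{l-1}\Bigr\}p^{|h|+l}q^l
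=\frac{|h|}{s}\binom{s}{l}p^{|h|+l}q^l .
\]
Hence $P_h(\tau\le u)=\hat f_{h,0}^{(u)}$ for $u\ge0$, and this is trivially true for $h=0$ as well.

If $\tau\le u$, the design restarts from balance before patient $u+1$, so $T_{u+1}=1$ has conditional probability $1/2$ by symmetry. If $\tau>u$, then $D_u$ has the sign of $h$, and the conditional probability is $t_h$. Thus
\[
P_h(T_{u+1}=1)=\bigl(\tfrac12-t_h\bigr)\hat f_{h,0}^{(u)}+t_h .
\]
In the original design, the event $\{D_{n-1}=k,\,T_n=1\}$ has probability $d_{n-1,k}t_k$ and forces $D_n=k+1$. Apply the Markov property and the last display with $h=k+1$ and $u=m-n-1$, and sum over $k$.
\end{proof}

\section{Proofs for Section~\ref{sec4}}\label{appC}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
The variable $T_1-T_2$ vanishes unless $D_2=0$. In that case the design restarts, and every later assignment has conditional mean zero. So $E\{T_i(T_1-T_2)\}=0$ for $i\ge3$. Since $E(T_1T_2)=q-p$, the same expectation equals $2p$ for $i=1$ and $-2p$ for $i=2$. Hence $(1,-1,0,\ldots,0)'$ is an eigenvector with eigenvalue $2p$.
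\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:cond}]
From $D_0=h$, balance is first reached when $M$ reaches $h$. As in Lemma~\ref{lem:clock}, it is then restored at each further increase of $M$. So just before toss $j+1$ there have been $V_j=\max(M_j-h+1,0)$ fair assignments, the number of patients assigned is $j+V_j$, and the absolute imbalance is $h+S_j+V_j$. Equating the last two quantities to $n$ and $k$ shows that exactly $b$ of the first $j$ tosses are $-1$.

If $V_j\ge1$, write $M_j=b-l$ with $0\le l\le b-h$. Then $j=a+l-1$, and we have the event $E_l$ again. Its probability is \eqref{eq:El}, whose derivation used only $a-b=k\ge1$ and $0\le l\le b$. The sign of $D_n$ is set by the latest fair assignment, so each sign receives half of this probability.

If $V_j=0$, then $j=n$, $M_n<h$ and $D_n=+k$. By Lemma~\ref{lem:reflect} with $r=h$, there are $\binom nb-\binom n{b-h}$ such sequences, each of probability $p^bq^{n-b}$.
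\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{2pt}}
\item \textsc{Efron, B.} (1971). Forcing a sequential experiment to be balanced. \textit{Biometrika} \textbf{58} 403--417.
\item \textsc{Feller, W.} (1968). \textit{An Introduction to Probability Theory and Its Applications} \textbf{I}, 3rd ed. Wiley, New York.
\item \textsc{Johnson, V. P.} (2021). Conditioning Efron's biased coin design to ensure final balance. \textit{Electron. J. Statist.} \textbf{15} 4027--4060.
\item \textsc{Lengyel, T.} (2011). Direct consequences of the basic ballot theorem. \textit{Statist. Probab. Lett.} \textbf{81} 1476--1481.
\item \textsc{Markaryan, T.} and \textsc{Rosenberger, W. F.} (2010). Exact properties of Efron's biased coin randomization procedure. \textit{Ann. Statist.} \textbf{38} 1546--1567.
\item \textsc{Plamadeala, V.} and \textsc{Rosenberger, W. F.} (2012). Sequential monitoring with conditional randomization tests. \textit{Ann. Statist.} \textbf{40} 30--44.
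\item \textsc{Simons, G.} (1983). A discrete analogue and elementary derivation of ``L\'evy's equivalence'' for Brownian motion. \textit{Statist. Probab. Lett.} \textbf{1} 203--206.
\item \textsc{Spivey, M. Z.} (2012). Enumerating lattice paths touching or crossing the diagonal at a given number of lattice points. \textit{Electron. J. Combin.} \textbf{19}(3) P24.
\end{list}

\end{document}
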